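\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\To}{\longrightarrow}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ptp}{\widehat{\otimes}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[On projective Banach lattices and $\ell_1$-sums]{On projective Banach lattices and $\ell_1$-sums of finite-dimensional spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Dedekind $\sigma$-complete Banach lattice is projective with some constant if and only if it is lattice isomorphic to a countable $\ell_1$-sum of finite-dimensional Banach lattices, and we compute the best constant. We also characterize the Banach spaces $E$ for which $FBL[E]$ is projective. Under the approximation property, they are the almost isometrically complemented subspaces of $\ell_1$-sums of finite-dimensional spaces. Two examples show that this last description fails without the approximation property and has no isomorphic version.
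\end{abstract}

\maketitle

\setlength{\parskip}{2mm}

\section{Introduction}

Our aim is to describe all the projective Banach lattices in two classes: the Dedekind $\sigma$-complete ones and the free Banach lattices $FBL[E]$ over Banach spaces. A.~Avil\'es, G.~Mart\'inez-Cervantes and J.~D.~Rodr\'iguez Abell\'an \cite{AMR19} proved that $c_0$ and $FBL[c_0]$ are not projective, which settled Question 12.11 of B.~de Pagter and A.~Wickstead \cite{dPW15}. Let us call \textit{block space} an $\ell_1$-sum of any family of finite-dimensional Banach spaces, and \textit{block lattice} an $\ell_1$-sum of finite-dimensional Banach lattices, ordered coordinatewise. We obtain the following.

\begin{itemize}
\item A Dedekind $\sigma$-complete Banach lattice is projective with some constant if and only if it is lattice isomorphic to a separable block lattice. The best constant is given by an explicit formula (Theorem \ref{thmA}).
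\item For an arbitrary Banach space $E$, the lattice $FBL[E]$ is projective if and only if the inclusion of $E$ in $FBL[E]$ factors through block spaces with constants arbitrarily close to $1$. If $E$ has the approximation property, the inclusion can be replaced by the identity of $E$ (Theorem \ref{thmB}).
\item There is a space $E$ without the approximation property such that $FBL[E]$ is projective (Theorem \ref{thmC}). There is also a space $E$ that embeds in no block space although $FBL[E]$ is projective with a finite constant (Theorem \ref{thmD}).
\end{itemize}

All spaces are real and nonzero. Free Banach lattices over sets come from \cite{dPW15}, and we use their description in \cite{ART18}. Given a set $A$, call $a_1,\ldots,a_n\in[-1,1]^A$ \textit{admissible} if $\sum_i|a_i(\gamma)|\leq 1$ for every $\gamma\in A$. Then $FBL(A)$ is the Banach lattice of functions on $[-1,1]^A$ generated by the evaluations $\delta_\gamma(a)=a(\gamma)$ under the norm
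$$\norm{f}=\sup\Big\{\sum_{i=1}^n|f(a_i)| : a_1,\ldots,a_n \text{ admissible}\Big\}.$$
Its elements are continuous and positively homogeneous. Each bounded map from $A$ to a Banach lattice extends to a unique lattice homomorphism on $FBL(A)$, with the same bound.

For a Banach space $E$, the lattice $FBL[E]$ is generated by the functions $\delta_x(x^*)=x^*(x)$ on $E^*$, with
$$\norm{f}=\sup\Big\{\sum_{i=1}^n|f(x_i^*)| : \sup_{x\in B_E}\sum_{i=1}^n|x_i^*(x)|\leq 1\Big\}.$$
The map $\delta_E:x\mapsto\delta_x$ is a linear isometry. For each operator $T$ from $E$ to a Banach lattice there is a unique lattice homomorphism $\hat T$ on $FBL[E]$ with $\hat T\delta_E=T$, and $\|\hat T\|=\|T\|$.

\begin{defn}[\cite{dPW15,AMR20}]
A Banach lattice $P$ is \textit{$\lambda$-projective} if, for every quotient map $Q:Y\To Y/J$ of a Banach lattice by a closed ideal, each lattice homomorphism $T:P\To Y/J$ can be written as $T=QS$ for a lattice homomorphism $S:P\To Y$ with $\norm{S}\leq\lambda\norm{T}$. We write $p(P)\in[1,\infty]$ for the infimum of such $\lambda$. The lattice is \textit{projective} if $p(P)=1$, and \textit{$\infty$-projective} if $p(P)<\infty$.
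\end{defn}

The known positive examples include $FBL(A)$ and the separable block lattices \cite[Proposition 10.2, Theorems 11.1 and 11.8]{dPW15}, the lattices $C(K)$ for $K$ an absolute neighbourhood retract \cite{AMR20}, and free products of projective lattices \cite{MT26}. The strongest restrictions that we know of are in \cite{AMR20} and \cite{KN26}. The first of these papers shows that $\ell_p$ is not $\infty$-projective for $p>1$, and that $E$ has the Schur property if $FBL[E]$ is $\infty$-projective. It asks whether the converse holds for separable $E$, and Example \ref{example} shows that it does not. In the second, T.~Kania and M.~Niwi\'nski prove that an infinite-dimensional separable order continuous lattice which is semiprojective is atomic and contains a lattice copy of $\ell_1$. They leave open whether separable semiprojective lattices are projective. We show that they are (Proposition \ref{semi}), so our theorems also apply to that notion.

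We do not characterize the condition $p(FBL[E])<\infty$ for general Banach spaces $E$. Theorem \ref{thmA} does so when $E$ is a Banach lattice, and Theorem \ref{thmD} disproves the natural candidate in general.

\section{Liftings through quotients of Banach lattices}

We collect here the tools for constructing liftings. Throughout, $Q:Y\To Y/J$ is the quotient map of a Banach lattice by a closed ideal. By the universal property, $FBL[E]$ is $\lambda$-projective exactly when every operator $T:E\To Y/J$ has a linear lifting of norm at most $\lambda\norm{T}$.

For $u\in Y_+$, Kakutani's theorem identifies the ideal generated by $u$ with a space $C(K)$, with $u$ corresponding to $1$. Multiplication by $\psi\in C(K)$ extends by continuity to the closure $Y_u$ of this ideal, and $|\psi y|=|\psi||y|$. In particular, $\norm{\theta y}\leq\norm{\psi y}$ whenever $|\theta|\leq|\psi|$. Every countable subset of $Y$ lies in some $Y_u$. The next lemma is a lattice analogue of the quasicentral approximate units of $C^*$-algebra theory.

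\begin{lem}\label{cutoff}
Let $C_n\subset Y_u$ be compact and $\eps_n>0$, for $n\geq 0$. There are functions $1\geq\psi_0\geq\psi_1\geq\cdots\geq0$ in $C(K)$ such that $Q(\psi_ny)=Qy$ for all $y\in Y_u$, and $\norm{\psi_ny}\leq\norm{Qy}+\eps_n$ for all $y\in C_n$.
\end{lem}

\begin{proof}
Let $\Psi$ be the set of $\psi\in C(K)$ with $0\leq\psi\leq1$ and $(1-\psi)u\in J$. It is closed under products, and $(1-\psi)Y_u\subset J$ for $\psi\in\Psi$.

Fix $y\in Y_u$ and $\eta>0$, and take $j_0\in J$ with $\norm{y-j_0}<\norm{Qy}+\eta$. For large $n$, the element $j=|j_0|\wedge|y|\wedge nu\in J$ satisfies $\norm{|y|-j}<\norm{Qy}+\eta$. Regard $j$ as a function on $K$ and put $\psi=(1-mj)^+\in\Psi$. Then $\psi|y|\leq(|y|-j)+u/m$, so $\norm{\psi y}<\norm{Qy}+\eta$ for large $m$. Now apply this to the points of a sufficiently fine finite net of each $C_n$, and let $\psi_n$ be the product of the functions obtained for $C_0,\ldots,C_n$.
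\end{proof}

For an operator $T$, let $b(T)$ be the infimum of $\norm{V_1}\norm{V_2}$ over all factorizations $T=V_2V_1$ through a block space, with $\inf\emptyset=\infty$.

\begin{prop}\label{sufficient}
For every Banach space $E$, we have $p(FBL[E])\leq b(\delta_E)\leq b(id_E)$.
\end{prop}

\begin{proof}
An operator $R$ from a finite-dimensional space to $Y/J$ has a linear lifting $L$. By Lemma \ref{cutoff}, some $\psi L$ is a lifting of norm at most $\norm{R}+\eps$. Working summand by summand, the same holds for operators defined on a block space. If $\delta_E=V_2V_1$ and $T:E\To Y/J$, lift $\hat TV_2$ and compose with $V_1$. This gives the first inequality, and the second is clear.
\end{proof}

For $B\subset A$ and $f\in FBL(A)$, put $R_Bf(a)=f(a1_B)$. This is a contractive lattice projection onto an isometric copy of $FBL(B)$. Part (2) below is a special case of a result of T.~Oikhberg \cite{O24}.

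\begin{lem}\label{free}
\begin{enumerate}
\item $\norm{R_Bf}+\norm{R_{A\setminus B}f}\leq\norm{f}$, and $R_Bf\to f$ along the finite subsets $B$ of $A$.
\item If $B$ is finite, $FBL(B)$ has the metric approximation property.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The union of an admissible family supported in $B$ and one supported in $A\setminus B$ is admissible. The convergence is clear on the dense sublattice generated by the $\delta_\gamma$.

(2) By \cite[Proposition 5.3]{dPW15}, $FBL(B)$ consists of all continuous positively homogeneous functions on $[-1,1]^B$. Also $\norm{f}\leq|B|\norm{f}_\infty$. For $\norm{a}_\infty=1$, let $\xi_a$ be the random vector with mean $a$ and independent coordinates, obtained by rounding each $a(\gamma)$ up or down to $\frac1m\mathbb Z$. Put $I_mf(a)=\mathbb Ef(\xi_a)$ and extend by positive homogeneity. Then $I_m$ is a finite-rank operator on $FBL(B)$, and $I_mf\to f$ uniformly.

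We have $\mathbb E|\xi_a|=|a|$. So if $(t_ia_i)_i$ is admissible, with $t_i\geq0$ and $\norm{a_i}_\infty=1$, then $(t_i\mathbb P(\xi_{a_i}=v)v)_{i,v}$ is admissible too. Hence $\norm{I_m}\leq1$.
\end{proof}

We close with an application of Lemma \ref{cutoff} that is not needed later. Following \cite{KN26}, $P$ is \textit{semiprojective} if the following holds whenever $(I_n)$ is an increasing sequence of closed ideals of a separable Banach lattice $Z$ and $I=\overline{\bigcup_nI_n}$. For each contractive lattice homomorphism $P\To Z/I$ there is $n$ such that, for every $\eps>0$, it lifts to a lattice homomorphism $P\To Z/I_n$ of norm at most $1+\eps$. Our argument refines the path space construction of \cite[Section 3]{KN26}.

\begin{prop}\label{semi}
Every separable semiprojective Banach lattice is projective.
\end{prop}

\begin{proof}
It suffices to lift contractive lattice homomorphisms into $Y/J$ with $Y$ separable \cite[Section 3]{KN26}. Then $Y=Y_u$ for some $u$, and Lemma \ref{cutoff} gives $(\psi_n)$ with $\norm{\psi_ny}\to\norm{Qy}$ for all $y\in Y$. Consider the separable sublattice
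$$Z=\set{(\psi_ny+j_n)_n : y\in Y,\ (j_n)\in c_0(J)}\subset\ell_\infty(Y).$$
For $(z_n)\in Z$, the class $Qz_n$ does not depend on $n$. This defines a contractive lattice homomorphism from $Z$ onto $Y/J$ with kernel $c_0(J)$. The preimages $(\psi_{\max\{n,m\}}y)_n$ of $Qy$ have norms tending to $\norm{Qy}$ as $m\to\infty$. So $Z/c_0(J)=Y/J$ isometrically, and $Z$ is complete.

Let $I_n$ consist of the elements of $c_0(J)$ that vanish after the $n$-th coordinate. A lifting to $Z/I_n$, followed by evaluation at the coordinate $n+1$, is a lifting to $Y$ of no larger norm.
\end{proof}

\section{Projectivity of Dedekind $\sigma$-complete Banach lattices}

In this section we compute $p(X)$ for every Dedekind $\sigma$-complete Banach lattice $X$, and $p(FBL[X])$ for every Banach lattice $X$. The main case is that of an atomic lattice with order continuous norm. Its normalized atoms $(e_i)_{i\in I}$ form a $1$-unconditional basis, and we view vectors and functionals as functions on $I$.

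By a \textit{partition of unity} we mean a family $(\varphi_s)$ of finitely supported functions $I\To[0,1]$ with sum $1$, only finitely many of which are nonzero at each point. Define
$$\kappa(X)=\inf_{(\varphi_s)}\ \sup_{\norm{x}\leq1}\ \sum_s\norm{\varphi_sx},$$
where the infimum runs over all partitions of unity. The maps $x\mapsto(\varphi_sx)_s$ and $(x_s)_s\mapsto\sum_sx_s$ show that $b(id_X)\leq\kappa(X)$.

The truncation to finite sets of coordinates in the next proof is taken from \cite[Lemma 2.3]{AMR19}. Instead of passing to a subsequence, we keep all the atoms and record how the truncations overlap.

\begin{lem}\label{graph}
Let $X$ be atomic with order continuous norm, and suppose that $\min\set{p(X),p(FBL[X])}<\lambda<\infty$. Then $X$ is lattice isomorphic to a block lattice and $\kappa(X)\leq\lambda$.
\end{lem}

\begin{proof}
Let $A$ be the set of finitely supported vectors of $B_X$, and let $\Phi:FBL(A)\To X$ be the lattice homomorphism with $\Phi\delta_\gamma=\gamma$. Since $A$ is dense in $B_X$, it identifies $X$ isometrically with $FBL(A)/\ker\Phi$. Hence there is a linear right inverse $S$ of $\Phi$ with $\norm{S}\leq\lambda$.

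Put $a_i=(\gamma(i))_{\gamma\in A}$ and $f_i=Se_i$. We have $(\Phi f)(i)=f(a_i)$, as one checks on the generators, so $f_i(a_i)=1$. Fix $0<\eps<1$. By continuity there is a finite set $A_i\subset\set{\gamma:\gamma(i)\neq0}$ such that $a_i'=a_i1_{A_i}$ satisfies $f_i(a_i')\geq1-\eps$.

Join two distinct indices $i,j$ by an edge if $A_i\cap A_j\neq\emptyset$. Each $i$ has finitely many neighbours, because they lie in the supports of the elements of $A_i$. Choose a root in each connected component $C$, and let $B_{C,k}$ be the finite set of indices at distance $k\geq0$ from it. For each $\gamma$, the indices $i$ with $\gamma\in A_i$ are pairwise adjacent. They therefore lie in one of the sets $D_{C,k}=B_{C,k}\cup B_{C,k+1}$.

\textbf{Claim.} Every finitely supported $c\in X_+^*$ satisfies
$$\norm{c}\leq\lambda'\sup_{C,k}\norm{c1_{D_{C,k}}},\qquad\text{where }\lambda'=\frac{\lambda}{1-\eps}.$$

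\textit{Proof of the Claim.} Assume that the supremum is $1$. For $\gamma\in A$ and a suitable $D=D_{C,k}$ we have $\sum_ic_i|a_i'(\gamma)|\leq\langle c1_D,|\gamma|\rangle\leq1$. So $(c_ia_i')_i$ is admissible. If $x$ is finitely supported and $(\theta_j)$ are independent uniform signs, then
$$(1-\eps)\sum_ic_i|x_i|\leq\mathbb E\sum_ic_i\Big|\sum_j\theta_jx_jf_j(a_i')\Big|\leq\mathbb E\norm{S(\theta x)}\leq\lambda\norm{x}.$$
This proves the Claim.

Let $x\geq0$ be finitely supported. For each nonzero $x1_{B_{C,k}}$ choose a positive norming functional supported in $B_{C,k}$, and apply the Claim to the sum of these functionals. We get
$$\norm{x}\leq\sum_{C,k}\norm{x1_{B_{C,k}}}\leq2\lambda'\norm{x}.$$
Thus $X$ is lattice isomorphic to a block lattice.

To remove the factor $2$, fix $N\in\nat$ and let $t_j(k)=(1-|k/N-j|)^+$ for integers $j,k\geq0$. Then
$$\sum_jt_j(k)=1,\qquad\sum_j\max\set{t_j(k),t_j(k+1)}=1+\frac1N.$$
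Let $\varphi_{C,j}$ equal $t_j(k)$ on $B_{C,k}$ and $0$ outside $C$. These functions form a partition of unity. For each nonzero $\varphi_{C,j}x$ choose a positive norming functional $c_{C,j}$, and put $c=\sum_{C,j}\varphi_{C,j}c_{C,j}$. Then $\|c1_{D_{C,k}}\|\leq1+1/N$ for all $C,k$, so
$$\sum_{C,j}\norm{\varphi_{C,j}x}=c(x)\leq\lambda'(1+1/N)\norm{x}.$$
The inequality extends to all $x\in X$. Let $N\to\infty$ and $\eps\to0$.
\end{proof}

\begin{lem}\label{disjoint}
If $X$ is separable and atomic with order continuous norm, then $p(X)\leq p(FBL[X])$.
\end{lem}

\begin{proof}
Let $S$ be a linear lifting of a lattice homomorphism $T:X\To Y/J$. Disjoint positive sequences in $Y/J$ lift to disjoint positive sequences in $Y$ \cite[Theorem 9.1]{dPW15}. Let $(y_i)$ be such a lifting of $(Te_i)$, and put $z_i=y_i\wedge|Se_i|$. The $z_i$ are disjoint and positive, and $Qz_i=Te_i$. For finitely supported $x$ and independent uniform signs $\theta$,
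$$\Big|\sum_ix_iz_i\Big|\leq\bigvee_i|x_i||Se_i|\leq\mathbb E|S(\theta x)|.$$
So $e_i\mapsto z_i$ extends to a lattice homomorphism of norm at most $\norm{S}$ that lifts $T$.
\end{proof}

\begin{lem}\label{atomic}
Let $X$ be a Banach lattice.
\begin{enumerate}
\item If $p(FBL[X])<\infty$, then $X$ is atomic with order continuous norm.
\item If $X$ is Dedekind $\sigma$-complete and $p(X)<\infty$, then $X$ is separable and atomic with order continuous norm.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \cite[Theorem 1.3]{AMR20}, $X$ has the Schur property. It contains no copy of $c_0$, so its norm is order continuous and its order intervals are weakly compact \cite[Section 2.4]{MN}. They are then norm compact, and a Banach lattice with compact order intervals is atomic \cite{W68}.

(2) Since $X$ is a lattice quotient of some $FBL(A)$, it is lattice isomorphic to a sublattice of $FBL(A)$. A Dedekind $\sigma$-complete Banach lattice whose norm is not order continuous contains $\ell_\infty$ \cite[Section 2.4]{MN}. But $FBL(A)$ does not contain $\ell_\infty$. Indeed, any copy of $c_0$ lies in the separable range of some $R_B$ with $B$ countable. It is thus complemented by Sobczyk's theorem, whereas $c_0$ is not complemented in $\ell_\infty$.

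So the norm of $X$ is order continuous, and we continue as in \cite{KN26}. The evaluations on $FBL(A)$ give real lattice homomorphisms that separate the points of $X$. The kernel of a nonzero one is a closed ideal, hence a projection band, of codimension one. So each of them is a multiple of the coordinate functional of an atom, and $X$ is atomic. There are only countably many normalized atoms because $[-1,1]^A$ satisfies the countable chain condition.
\end{proof}

\begin{thm}\label{thmA}
Let $X$ be a Banach lattice.
\begin{enumerate}
\item $FBL[X]$ is $\infty$-projective if and only if $X$ is lattice isomorphic to a block lattice. In that case, $p(FBL[X])=b(id_X)=\kappa(X)$.
\item Suppose that $X$ is Dedekind $\sigma$-complete. Then $X$ is $\infty$-projective if and only if it is lattice isomorphic to a separable block lattice. In that case, $p(X)=\kappa(X)$.
\end{enumerate}
\end{thm}

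\begin{proof}
The ``only if'' parts follow from Lemmas \ref{atomic} and \ref{graph}. Conversely, let $X$ be lattice isomorphic to a block lattice. Then it is atomic with order continuous norm and $\kappa(X)<\infty$. Proposition \ref{sufficient} and Lemma \ref{graph} give
$$p(FBL[X])\leq b(id_X)\leq\kappa(X)\leq\min\set{p(X),p(FBL[X])}.$$
If $X$ is separable, Lemma \ref{disjoint} adds $p(X)\leq p(FBL[X])$.
\end{proof}

\begin{ex}\label{example}
Let $X$ have infinitely many atoms. Given a partition of unity and $n\in\nat$, we can find indices $i_1,\ldots,i_n$, no two of which lie in the support of the same $\varphi_s$. Then $x=e_{i_1}+\cdots+e_{i_n}$ satisfies $\sum_s\norm{\varphi_sx}=n$. This recovers $p(c_0)=p(FBL[c_0])=\infty$.

Now let $X_\lambda$ be $\ell_1$ with the norm $\max\set{\norm{x}_\infty,\norm{x}_1/\lambda}$, where $\lambda\geq1$. The same vectors give $\kappa(X_\lambda)\geq\lambda$, and the partition into singletons gives equality. Hence $p(X_\lambda)=p(FBL[X_\lambda])=\lambda$, so every value occurs. The space $X=(\bigoplus_nX_n)_{\ell_1}$ is separable and has the Schur property. Since $b(id_X)\geq b(id_{X_n})=n$ for all $n$, the lattice $FBL[X]$ is not $\infty$-projective.
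\end{ex}

\section{Projectivity of $FBL[E]$}

We now turn to an arbitrary Banach space $E$. We write $d(x,G)$ for the distance from $x$ to a subspace $G$. A dual space $E$ has \textit{property $(m_1^*)$} if
$$\lim_\nu\big(\norm{x+y_\nu}-\norm{y_\nu}\big)=\norm{x}$$
for every $x\in E$ and every bounded weak$^*$-null net $(y_\nu)$. This is the net version of a property studied by N.~Kalton and D.~Werner \cite{KW95}. Its connection with $\ell_1$-sums goes back to \cite{KW95,GKL96}, and the averaging in Lemma \ref{factor} is the usual device for killing overlaps. We will pass through the following local condition.

\begin{defn}
A linear isometry $T$ from $E$ into a Banach space has \textit{property (L)} if, for every finite-dimensional $F\subset E$ and every $\eps>0$, there are a finite-dimensional $G$ with $F\subset G\subset E$ and a finite-rank operator $U$ such that $U|_F=T|_F$ and
\begin{equation}\label{L}
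\norm{Ux}+d(x,G)\leq(1+\eps)\norm{x}\qquad\text{for all }x\in E.
\end{equation}
\end{defn}

To prove (L), it is enough to find a net $(U_\alpha,G_\alpha,\eps_\alpha)$ satisfying \eqref{L}, where $\eps_\alpha\to0$, $U_\alpha\to T$ pointwise, and each $U_\alpha$ is a norm limit of finite-rank operators. Indeed, fix a projection $\Pi$ onto $F$, take $\alpha$ large and a finite-rank $U'$ close to $U_\alpha$, and use $U=U'+(T-U')\Pi$ and $G=G_\alpha+F$.

Applying \eqref{L} to $x-e$ gives the form that we will use most:
\begin{equation}\label{L2}
\norm{Ux-Te}\leq(1+\eps)\norm{x-e}-d(x,G)\qquad(x\in E,\ e\in F).
\end{equation}

\begin{lem}\label{necessary}
If $FBL[E]$ is projective, then $\delta_E$ has property (L).
\end{lem}

\begin{proof}
Let $A=B_E$ and let $\Phi:FBL(A)\To FBL[E]$ be the lattice homomorphism sending each generator $\delta_\gamma$ to $\delta_E\gamma$. Thus $\Phi f(x^*)=f(x^*|_A)$ for $x^*\in B_{E^*}$. The induced map $\Phi_0:FBL(A)/\ker\Phi\To FBL[E]$ is an injective contraction. So $\Phi_0^{-1}\delta_E$ is a well defined linear contraction, and its extension to $FBL[E]$ is a contractive right inverse of $\Phi_0$. Hence $\Phi_0$ is a surjective isometry.

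Given $\eps>0$, projectivity provides $S:E\To FBL(A)$ with $\Phi S=\delta_E$ and $\norm{S}\leq1+\eps$. Let $B\subset A$ be finite and let $G$ be its linear span in $E$. If $x^*\in B_{E^*}$ vanishes on $G$, then
$$x^*(x)=(Sx)(x^*|_A)=(R_{A\setminus B}Sx)(x^*|_A).$$
Therefore $d(x,G)\leq\|R_{A\setminus B}Sx\|$. By Lemma \ref{free}(1), the operator $U=\Phi IR_BS$ satisfies \eqref{L} for every finite-rank contraction $I$ on $FBL(B)$. By Lemma \ref{free}, $B$ and $I$ can be chosen so that $U$ is as close as we like to $\delta_E$ on a given finite set.
\end{proof}

Recall that a projection $P$ is an \textit{$L$-projection} if $\norm{x}=\norm{Px}+\norm{x-Px}$ for all $x$. The $L$-projections of a Banach space commute and form a Boolean algebra \cite[Theorem I.1.10]{HWW}.

\begin{lem}\label{factor}
If $T$ has property (L), then $b(T)=1$.
\end{lem}

\begin{proof}
Fix a separable subspace $E'\subset E$ and $\eps>0$. Start with $F_0=F_1=\set{0}$ and $U_0=U_1=0$. By induction, we get increasing finite-dimensional spaces $F_n$, finite-rank operators $U_n$ and numbers $\eps_n\geq0$ with $\sum_n\eps_n\leq\eps$, such that $H=\overline{\bigcup_nF_n}$ contains $E'$ and
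$$U_n|_{F_n}=T|_{F_n},\qquad\norm{U_nx}+d(x,F_{n+1})\leq(1+\eps_n)\norm{x}.$$
For $x\in E$, write $d_n=d(x,F_n)$ and pick $x_n\in F_n$ with $\norm{x-x_n}=d_n$. By \eqref{L2},
\begin{equation}\label{near}
\norm{U_mx-Tx_n}\leq d_n-d_{m+1}+\eps_m\norm{x}\qquad(m\geq n).
\end{equation}
Consequently, for $m>n$,
\begin{equation}\label{cauchy}
\norm{U_mx-U_nx}\leq(d_n-d_{m+1})+(d_n-d_{n+1})+(\eps_n+\eps_m)\norm{x}.
\end{equation}

Since $d_n$ decreases to $d(x,H)$, the sequence $(U_nx)$ converges. By \eqref{near} with $m=n$, the sequence $(x_n)$ converges to some $Px\in H$, and $TPx=\lim_nU_nx$. So $P$ is a linear projection onto $H$ with $\norm{x-Px}=d(x,H)$. Passing to the limit in the inequality that defines $U_n$, we see that $P$ is an $L$-projection.

Fix $N\in\nat$. For $1\leq r\leq N$, consider the indices $n_0=0$ and $n_j=r+(j-1)N$ for $j\geq1$, and put $V_{r,j}=U_{n_{j+1}}-U_{n_j}$. Then $\sum_jV_{r,j}x=Tx$ for $x\in H$. From \eqref{cauchy} and $d_0=d_1=\norm{x}$ we get
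$$\sum_{j\geq0}\norm{V_{r,j}x}\leq(1+2\eps)\norm{x}+2\sum_{j\geq1}(d_{n_j}-d_{n_j+1}).$$
As $r$ varies, every $n\geq1$ occurs once in the last sum. Therefore
$$\frac1N\sum_{r,j}\norm{V_{r,j}x}\leq\Big(1+2\eps+\frac2N\Big)\norm{x}.$$
The map $x\mapsto(V_{r,j}x/N)_{r,j}$, followed by summation, factors $T|_H$ through the $\ell_1$-sum of the ranges of the $V_{r,j}$. Hence $b(T|_{E'})\leq1$ for every separable $E'$.

Finally, take a maximal family $(P_i)$ of nonzero $L$-projections with separable ranges and $P_iP_j=0$ for $i\neq j$. Their pointwise sum $P_\infty$ is an $L$-projection. If $y\neq0$ were in its kernel, the first part of the proof would give an $L$-projection $P$ with separable range and $Py=y$. Then $P(id_E-P_\infty)$ would contradict maximality. So $E$ is the $\ell_1$-sum of the separable spaces $P_iE$, and we take the $\ell_1$-sum of the corresponding factorizations.
\end{proof}

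\begin{lem}\label{dual}
A linear isometry $T$ defined on $E$ has property (L) if and only if $E$ is isometrically a dual space with property $(m_1^*)$ and $T$ is a pointwise limit of finite-rank contractions.
\end{lem}

\begin{proof}
Assume (L). Direct the pairs $\alpha=(F,\eps)$ in the natural way, and choose $U_\alpha,G_\alpha$ for each. The contractions $U_\alpha/(1+\eps)$ converge pointwise to $T$. By Goldstine's theorem and the weak$^*$ lower semicontinuity of $d(\cdot,G_\alpha)$, the inequalities \eqref{L} and \eqref{L2} hold for $U_\alpha^{**}$ and $x\in E^{**}$. Hence
$$\limsup_\alpha\norm{U_\alpha^{**}x-Te}\leq\norm{x-e}-d(x,E)\qquad(x\in E^{**},\ e\in E).$$
A suitable $e$ makes the right-hand side arbitrarily small. So $U_\alpha^{**}x$ converges to $TPx$ for some $Px\in E$. The map $P$ is a linear projection onto $E$, and
$$\norm{Px-e}+d(x,E)\leq\norm{x-e}.$$
In particular, $\norm{P}=1$.

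Let $\xi\in N=\ker P$. If $\norm{\xi-e_n}\to d(\xi,E)$, the last inequality gives $e_n\to0$. Thus $\norm{\xi}=d(\xi,E)$, and \eqref{L} yields
\begin{equation}\label{kernel}
\norm{U_\alpha^{**}\xi}\leq\eps\norm{\xi}\qquad(\xi\in N).
\end{equation}
As $U_\alpha$ has finite rank, every $x$ in the weak$^*$ closure of $B_N$ satisfies $\norm{U_\alpha^{**}x}\leq\eps$, and so $Px=0$. By the Krein--\v{S}mulian theorem, $N$ is weak$^*$ closed. With $W=N_\perp\subset E^*$ we obtain $W^*=E^{**}/N=E$ isometrically.

Let $(y_\nu)$ be a $\sigma(E,W)$-null net in $B_E$. To check $(m_1^*)$ we may pass to a universal subnet. Then $\tau(x)=\lim_\nu\norm{x+y_\nu}$ exists for all $x\in E$, and $(y_\nu)$ converges weak$^*$ in $E^{**}$ to an element of $B_N$. Put $\mu=\inf\tau$. Since $G_\alpha$ is finite-dimensional, $\lim_\nu d(y_\nu,G_\alpha)\geq\mu$. For $x\in F$, we deduce from \eqref{L} and \eqref{kernel} that
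$$\norm{x}-\eps+\mu\leq(1+\eps)\tau(x).$$
So $\tau(x)\geq\norm{x}+\mu$ for all $x$. A minimizing sequence for $\tau$ must therefore tend to $0$, whence $\mu=\tau(0)$. The reverse inequality $\tau(x)\leq\norm{x}+\tau(0)$ is trivial.

For the converse, let $E=W^*$. If $V$ is finite-dimensional, the space of operators $E\To V$ is the bidual of the injective tensor product $W\otimes_\eps V$. By Goldstine's theorem, $T$ is then a pointwise limit of weak$^*$ continuous finite-rank contractions. It remains to see that each such $U$ satisfies \eqref{L}, for any given $\eps$, with some $G$.

Otherwise, for each finite-dimensional $G$ there is a unit vector $x_G$ with $\norm{Ux_G}+d(x_G,G)>1+\eps$. A subnet converges weak$^*$ to some $x$. Along it, $\norm{Ux_G}\to\norm{Ux}\leq\norm{x}$. Eventually $x\in G$, and then $d(x_G,G)\leq\norm{x_G-x}$, which tends to $1-\norm{x}$ by $(m_1^*)$. This is a contradiction.
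\end{proof}

\begin{thm}\label{thmB}
For a Banach space $E$, the following are equivalent:
\begin{enumerate}
\item $FBL[E]$ is projective.
\item $b(\delta_E)=1$.
\item $E$ is isometrically a dual space with property $(m_1^*)$, and $\delta_E$ is a pointwise limit of finite-rank contractions.
\end{enumerate}
If $E$ has the approximation property, they are also equivalent to:
\begin{enumerate}
\item[(4)] $b(id_E)=1$. That is, for every $\eps>0$, $E$ is $(1+\eps)$-isomorphic to a $(1+\eps)$-complemented subspace of a block space.
\end{enumerate}
\end{thm}

\begin{proof}
Lemmas \ref{necessary} and \ref{dual} give (1)$\Rightarrow$(3), and Lemmas \ref{dual} and \ref{factor} give (3)$\Rightarrow$(2). Proposition \ref{sufficient} gives (4)$\Rightarrow$(2)$\Rightarrow$(1).

Suppose that (2) and (3) hold and that $E$ has the approximation property. By (2), $E$ embeds in a block space, so it has the Radon--Nikod\'ym property. A dual space with the Radon--Nikod\'ym and approximation properties has the metric approximation property \cite[Section VIII.4]{DU}. So Lemmas \ref{dual} and \ref{factor} apply to $T=id_E$ and give (4).
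\end{proof}

\section{A space without the approximation property and with projective $FBL[E]$}

Our next goal is to show that condition (4) of Theorem \ref{thmB} does not follow from the others in general. We write $\ptp$ for the projective tensor product. For $\omega=\sum_ny_n\otimes x_n^*\in E\ptp X^*$, let $\widetilde\omega:X\To E$ be the operator $x\mapsto\sum_nx_n^*(x)y_n$. By Grothendieck's criterion, $X$ fails the approximation property if and only if some $\omega\in X\ptp X^*$ has $\widetilde\omega=0$ and $\tr\omega=1$.

We will use the following theorem of G.~Pisier (\cite{P83}, see also \cite[Chapter 10]{P86}). There are a Banach space $X$ without the approximation property and a constant $c$ such that every operator $v$ from $X$ or from $X^*$ to a Hilbert space is $1$-summing, with $\pi_1(v)\leq c\norm{v}$. We fix such an $X$ and a tensor $\omega$ as above.

\begin{lem}\label{tensors}
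There are finite-dimensional subspaces $X_1\subset X_2\subset\cdots$ of $X$ and tensors $\omega_m\in X_m\otimes X^*$ such that
\begin{enumerate}
\item $\norm{\omega_m-\omega}_{X\ptp X^*}<8^{-m}$ and $\norm{\omega_m-\omega_{m+1}}_{X_{m+1}\ptp X^*}<2\cdot8^{-m}$;
\item $\norm{(\delta_{X_m}\otimes id)\omega_m}_{FBL[X_m]\ptp X^*}<8^{-m}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\beta\in X\otimes X^*$ and suppose that $\widetilde\beta=wv$, where $v:X\To H$, $w:H\To X$ and $H$ is a Hilbert space. We claim that
\begin{equation}\label{GL}
\norm{(\delta_X\otimes id)\beta}_{FBL[X]\ptp X^*}\leq c^2\norm{v}\norm{w}.
\end{equation}
We may assume that $H$ is finite-dimensional, with orthonormal basis $(h_i)$. The function $g=(\sum_i\delta_{wh_i}^2)^{1/2}\in FBL[X]$ is given by $g(x^*)=\norm{w^*x^*}$. So $\norm{g}=\pi_1(w^*)\leq c\norm{w}$. Identify the ideal generated by $g$ with a space $C(K)$. Then $\delta_Xw=\iota w_0$, where $w_0:H\To C(K)$ is a contraction and the inclusion $\iota$ has norm $\norm{g}$.

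A norm-one functional on $FBL[X]\ptp X^*$ is a norm-one operator $R:FBL[X]\To X^{**}$. Its value at our tensor is $\tr(v^{**}R\iota w_0)$. Now $\pi_1(v^{**}R\iota)\leq\pi_1(v)\norm{g}$, and the $1$-summing and integral norms agree for operators on $C(K)$ \cite[Chapter 5]{DJT}. This proves \eqref{GL}.

Since $\widetilde\omega=0$, the operator $\widetilde\beta$ has nuclear norm at most $\norm{\beta-\omega}$. Its norm of factorization through a Hilbert space is no larger. By \eqref{GL}, we can choose $\omega_m\in X\otimes X^*$ so close to $\omega$ that (1) and (2) hold with $X$ in place of $X_m$ and $X_{m+1}$.

It remains to choose the $X_m$ large enough. For (1), use a finite representation of $\omega_m-\omega_{m+1}$. For (2), let $\mathcal V$ be the dense sublattice of $FBL[X]$ generated by the $\delta_x$. We can write $(\delta_X\otimes id)\omega_m$ as a finite sum $\sum_if_i\otimes x_i^*$ with $f_i\in\mathcal V$ and $\sum_i\norm{f_i}\norm{x_i^*}<8^{-m}$. Each $f\in\mathcal V$ depends only on $x^*|_G$ and belongs to $FBL[G]$, for all sufficiently large finite-dimensional $G\subset X$. As $G$ increases, $\norm{f}_{FBL[G]}$ decreases to a lattice seminorm on $\mathcal V$ that takes the value $\norm{x}$ at $\delta_x$. By the universal property, this seminorm is at most the norm of $FBL[X]$. So (2) holds for large $X_m$.
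\end{proof}

We now construct finite-dimensional spaces $E_m$, contractions $q_m:E_m\To X_m$, and right inverses $i_m$ of $q_m$ with $\norm{i_m}\leq2^m$. Start with $E_1=X_1$ and $q_1=i_1=id$.

Suppose that $E_m$ is defined. By Lemma \ref{tensors}(2) and the universal property, the tensor $\rho_m=(\delta_{E_m}i_m\otimes id)\omega_m$ has norm less than $4^{-m}$ in $FBL[E_m]\ptp X^*$. Choose a finite-dimensional space $L_m$ with $\delta_{E_m}(E_m)\subset L_m\subset FBL[E_m]$ such that the same bound holds in $L_m\ptp X^*$. Define
$$E_{m+1}=X_{m+1}\times L_m,\qquad j_m:E_m\To E_{m+1},\quad j_my=(q_my,\delta_{E_m}y).$$
The unit ball of $E_{m+1}$ is the convex hull of $j_m(B_{E_m})$ and the compact set
$$C_m=2^{-m-1}\big((B_{X_{m+1}}\times\set{0})\cup(\set{0}\times B_{L_m})\big).$$
The coordinate projections $q_{m+1}:E_{m+1}\To X_{m+1}$ and $r_m:E_{m+1}\To L_m$ are contractions. Since $r_mj_m=\delta_{E_m}$, the map $j_m$ is an isometry. The maps $i_{m+1}x=(x,0)$ and $k_ml=(0,l)$ have norm at most $2^{m+1}$.

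We regard the $j_m$ as inclusions and let $E$ be the completion of $\bigcup_mE_m$. The $q_m$ combine into a contraction $q:E\To X$.

\begin{lem}\label{hasL}
The isometry $\delta_E$ has property (L).
\end{lem}

\begin{proof}
Fix $m$. Define contractions $U^n:E_n\To FBL[E_m]$ for $n\geq m$ by $U^m=\delta_{E_m}$ and $U^{n+1}=\widehat{U^n}r_n$. Each extends the previous one, so they define a contraction $U_m:E\To FBL[E_m]$. For $n\geq m$ and $y\in C_n$ we have $\norm{U_my}\leq\norm{r_ny}\leq2^{-n-1}$.

The ball $B_E$ is the closed convex hull of $B_{E_m}\cup\bigcup_{n\geq m}C_n$. It follows that $U_m$ is compact, and that
$$\norm{U_my}+d(y,E_m)\leq1+2^{-m-1}\qquad(y\in B_E),$$
because this holds on the generating set. The space $FBL[E_m]$ has the approximation property by Lemma \ref{free}(2), so $U_m$ is a norm limit of finite-rank operators. After composing with the canonical contraction $FBL[E_m]\To FBL[E]$, the $U_m$ converge pointwise to $\delta_E$.
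\end{proof}

\begin{thm}\label{thmC}
The separable space $E$ fails the approximation property, and $FBL[E]$ is projective. In particular, $E$ is not isomorphic to a complemented subspace of a block space.
\end{thm}

\begin{proof}
Projectivity follows from Lemmas \ref{hasL} and \ref{factor} and Proposition \ref{sufficient}. Put $\tau_m=(i_m\otimes id)\omega_m\in E\otimes X^*$. For $x\in X_m$ we have $i_mx=i_{m+1}x+k_m\delta_{E_m}i_mx$ in $E$. Hence
$$\tau_m-\tau_{m+1}=(i_{m+1}\otimes id)(\omega_m-\omega_{m+1})+(k_m\otimes id)\rho_m,$$
and this tensor has norm at most $2^{m+1}(2\cdot8^{-m}+4^{-m})$. So $(\tau_m)$ converges to some $\tau\in E\ptp X^*$.

Since $\norm{\widetilde\tau_m}\leq2^m\norm{\widetilde\omega_m}\leq4^{-m}$, we get $\widetilde\tau=0$. On the other hand, $(q\otimes id)\tau=\lim_m\omega_m=\omega$. Thus the tensor $(id\otimes q^*)\tau\in E\ptp E^*$ induces the zero operator and has trace $\tr\omega=1$.
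\end{proof}

\section{Failure of the isomorphic characterization}

In view of Theorems \ref{thmA} and \ref{thmB}, one might expect $p(FBL[E])<\infty$ to imply $b(\delta_E)<\infty$. We finish by showing that it does not even imply that $E$ embeds in a block space. The obstruction comes from Kalton's interlaced graphs \cite{K07} and the stability of Krivine and Maurey \cite{KM81}.

Fix $N\in\nat$, and put $m_j=8^{N-j}$ for $0\leq j\leq N$ and $k=m_0$. Let $M$ be the set of finitely supported sequences with values in $\set{0,\ldots,k}$, and let $\sigma a=(a-1)^+$. We call $(a,b)$ an \textit{edge} if $\sigma a\leq b\leq a$. The pair $(a,\sigma a)$ is always an edge, and if $(a,b)$ is an edge then so is $(\sigma a,\sigma b)$.

We consider functions $f$ from $M$ to a normed space with $f(0)=0$, and write $\sigma f=f\circ\sigma$. Note that $\sigma^kf=0$. Let $[f]$ be the least constant $C$ such that
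\begin{align*}
\norm{(I-\sigma^s)f(a)}&\leq C\,4^{-j},\\
\norm{(I-\sigma^s)f(a)-(I-\sigma^s)f(b)}&\leq C\,2^{-N-j}
\end{align*}
for all $0\leq j\leq N$, all $1\leq s\leq m_j$ and all edges $(a,b)$.

Take the vector space with basis $(e_a)_{a\neq0}$ and set $e_0=0$. Give it the largest seminorm for which $e:a\mapsto e_a$ satisfies $[e]\leq1$. The case $j=0$, $s=k$ shows that
\begin{equation}\label{edges}
\norm{e_a}\leq1,\qquad\norm{e_a-e_b}\leq2^{-N}\quad\text{for every edge }(a,b).
\end{equation}
Every $f$ with values in $[-1,1]$ has $[f]\leq4^{N+1}$. So the seminorm is a norm, and the completion $E_N$ is isomorphic to $\ell_1$. Operators $T$ on $E_N$ correspond to functions $f(a)=Te_a$ with $[f]<\infty$, and $\norm{T}=[f]$.

The function $f(a)=a/k\in c_0$ satisfies $(I-\sigma^s)f(a)=(a\wedge s)/k$, whence $[f]\leq1$. Therefore
\begin{equation}\label{lower}
\norm{e_a-e_b}\geq\norm{a-b}_\infty/k\qquad(a,b\in M).
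\end{equation}

\begin{lem}\label{lift}
Every contraction $T:E_N\To Y/J$ has a linear lifting of norm at most $288$.
\end{lem}

\begin{proof}
Let $f(a)=Te_a$. Choose $h:M\To Y$ with $Qh=f$ and $h(0)=0$, and define $L$ on the linear span of the $e_a$ by $Le_a=h(a)$. Let $t(a)$ be the maximum of the support of $a$, with $t(0)=0$. The spaces $F_t=\operatorname{span}\set{e_a:t(a)\leq t}$ are finite-dimensional. By Lemma \ref{cutoff} there are multipliers $1\geq\psi_0\geq\psi_1\geq\cdots\geq0$ that preserve classes modulo $J$ and satisfy $\norm{\psi_tLx}\leq2\norm{x}$ for $x\in F_t$. Write $\psi[a]=\psi_{t(a)}$.

Put $A_0=\sigma^k=0$ and $A_i=m_i^{-1}\sum_{l=0}^{m_i-1}\sigma^l$ for $1\leq i\leq N$, so that $A_N=I$. For $0\leq i<N$, define
$$h_i=(A_{i+1}-A_i)h,\qquad g_i(a)=\psi[a]h_i(a),$$
and let
$$g=\sum_{i=0}^{N-1}(A_{i+1}+A_i)g_i.$$
Then $g(0)=0$ and $Qg=\sum_i(A_{i+1}^2-A_i^2)f=f$. We have to show that $[g]\leq288$.

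The operator $A_{i+1}-A_i$ is a difference of two convex combinations of the operators $I-\sigma^s$ with $0\leq s\leq m_i$. So for every edge $(a,b)$ and every multiplier $0\leq\theta\leq\psi[a]$,
\begin{equation}\label{pieces}
\norm{\theta h_i(a)}\leq4\cdot4^{-i},\qquad\norm{\theta(h_i(a)-h_i(b))}\leq4\cdot2^{-N-i}.
\end{equation}

\textbf{Claim.} Let $D$ be an interval of $n$ nonnegative integers and let $(a,b)$ be an edge. Put $a_l=\sigma^la$ and $b_l=\sigma^lb$. Then
$$\Big\|\sum_{l\in D}g_i(a_l)\Big\|\leq4n\,4^{-i},\qquad\Big\|\sum_{l\in D}\big(g_i(a_l)-g_i(b_l)\big)\Big\|\leq8n\,2^{-N-i}+4\cdot4^{-i}.$$

\textit{Proof of the Claim.} The first inequality is immediate from \eqref{pieces}. For the second, note that $\psi[a_l]\leq\psi[b_l]\leq\psi[a_{l+1}]$. So the multipliers $\theta_l=\psi[b_l]-\psi[a_l]$ are positive, and their partial sums $\Theta_r=\sum_{l\in D,\,l\leq r}\theta_l$ satisfy $\Theta_r\leq\psi[b_r]$. We have
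$$g_i(a_l)-g_i(b_l)=\psi[a_l]\big(h_i(a_l)-h_i(b_l)\big)-\theta_lh_i(b_l).$$
By \eqref{pieces}, the first terms contribute at most $4n\,2^{-N-i}$. With $r_0=\max D$, summation by parts gives
$$\sum_{l\in D}\theta_lh_i(b_l)=\Theta_{r_0}h_i(b_{r_0})+\sum_{r\in D,\,r<r_0}\Theta_r\big(h_i(b_r)-h_i(b_{r+1})\big).$$
Each $(b_r,b_{r+1})$ is an edge, so this vector has norm at most $4\cdot4^{-i}+4n\,2^{-N-i}$. The Claim follows.

Now fix $j$ and $1\leq s\leq m_j$. Let $A$ be a nonzero operator among $A_i$ and $A_{i+1}$. It is an average of $m\geq m_{i+1}$ consecutive powers of $\sigma$, and
$$(I-\sigma^s)A=\frac1m\Big(\sum_{l\in D_1}\sigma^l-\sum_{l\in D_2}\sigma^l\Big)$$
for two intervals $D_1,D_2$ of $n=\min\set{s,m}$ integers. Here $n/m\leq w_i:=\min\set{1,8^{i+1-j}}$. Summing geometric series, we get
$$\sum_iw_i4^{-i}\leq10\cdot4^{-j},\qquad\sum_iw_i2^{-i}\leq5\cdot2^{-j},\qquad\sum_{i<N}\frac{4^{-i}}{m_{i+1}}\leq8\cdot4^{-N}.$$
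For each $i$ there are at most four intervals to consider. The Claim therefore yields
$$\norm{(I-\sigma^s)g(a)}\leq16\sum_iw_i4^{-i}\leq160\cdot4^{-j}$$
and, for every edge $(a,b)$,
\begin{align*}
\norm{(I-\sigma^s)g(a)-(I-\sigma^s)g(b)}&\leq32\cdot2^{-N}\sum_iw_i2^{-i}+16\sum_{i<N}\frac{4^{-i}}{m_{i+1}}\\
&\leq288\cdot2^{-N-j}.\qedhere
\end{align*}
\end{proof}

\begin{lem}\label{distortion}
If $R$ is an operator from $E_N$ to a block space and $\norm{Rx}\geq\norm{x}$ for all $x$, then $\norm{R}\geq2^N$.
\end{lem}

\begin{proof}
A block space is the dual of a $c_0$-sum of finite-dimensional spaces, and as such it has property $(m_1^*)$. For $\bar n=(n_1<\cdots<n_k)$, let
$$a(\bar n)=\sum_{i=1}^k1_{[1,n_i]}\in M,\qquad z_k(\bar n)=Re_{a(\bar n)}.$$
All limits below are taken along a fixed free ultrafilter on $\nat$. By descending induction, let $z_{i-1}(n_1,\ldots,n_{i-1})$ be the weak$^*$ limit of $z_i(n_1,\ldots,n_i)$ in the variable $n_i$. By $(m_1^*)$, for every $y$ that does not depend on $n_i$,
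$$\lim_{n_i}\norm{z_i-y}=\norm{z_{i-1}-y}+\lim_{n_i}\norm{z_i-z_{i-1}}.$$

Consider an iterated limit of $\norm{z_k(\bar n)-z_k(\bar n')}$ in the $2k$ variables, in any order that respects the order within each tuple. Applying the last identity $2k$ times, we see that it equals
$$2\sum_{i=1}^k\lim_{n_1}\cdots\lim_{n_i}\norm{z_i-z_{i-1}}.$$
In particular, it does not depend on the order.

If $n_1<n_1'<n_2<\cdots<n_k<n_k'$, then $(a(\bar n'),a(\bar n))$ is an edge. So the common limit is at most $2^{-N}\norm{R}$ by \eqref{edges}. If $n_k<n_1'$, then $\norm{a(\bar n)-a(\bar n')}_\infty=k$. So the common limit is at least $1$ by \eqref{lower}.
\end{proof}

\begin{thm}\label{thmD}
The separable space $E=(\bigoplus_NE_N)_{\ell_1}$ has the approximation property and $FBL[E]$ is $288$-projective, but $E$ is not isomorphic to a subspace of any block space. Consequently, $b(\delta_E)=\infty$, and no equivalent norm on $E$ makes $FBL[E]$ projective.
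\end{thm}

\begin{proof}
The approximation property passes from the spaces $E_N$, which are isomorphic to $\ell_1$, to their $\ell_1$-sum. An operator $E\To Y/J$ can be lifted on each summand by Lemma \ref{lift}, so $FBL[E]$ is $288$-projective. Lemma \ref{distortion} rules out an embedding in a block space. The first factor in a factorization of $\delta_E$ would be such an embedding, so the last assertions follow from Theorem \ref{thmB}.
\end{proof}

\end{document}
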